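\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb P}
\newcommand{\E}{\mathrm E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\W}{W^\varphi_\infty}
\newcommand{\F}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\bg}{\mathbf g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
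\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf A necessary and sufficient condition for the law of the iterated logarithm for supercritical non-local spatial branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical branching Markov process or superprocess with non-local branching. Hou and Yang [arXiv:2508.12772] proved a law of the iterated logarithm for the martingales attached to the eigenpairs of its mean semigroup. They assumed uniformly bounded fourth moments, uniform convergence of the normalized semigroup and, for superprocesses, a regularity condition. We find the exact condition. In each of the three regimes, when the principal martingale has a non-degenerate limit, the law holds from almost every starting point if and only if the variance of the martingale under consideration is integrable against the left eigenmeasure. No further moment condition, spectral gap or regularity is needed, and eigenfunctions may be unbounded. We also identify the whole set of limit points for finite sums of generalized eigenfunctions. This gives the exact limit superior of the modulus, for which Hou and Yang obtained two-sided bounds.
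\end{abstract}

\section{Introduction}

Let $(Z_n)$ be a Galton--Watson process with offspring mean $m>1$ and variance $\sigma^2<\infty$, and let $W=\lim m^{-n}Z_n$. The law of the iterated logarithm (LIL) of Heyde and Leslie \cite{HL} states that
\[
\limsup_{n\to\infty}\frac{m^{n/2}(W-m^{-n}Z_n)}{\sqrt{2\log n}}=\sqrt{\frac{\sigma^2W}{m^2-m}}\qquad\text{a.s.}
\]
Asmussen \cite{A77} treated linear functionals of processes with finitely many types. Analogues for the martingales of Biggins and Nerman appear in \cite{IK,IKM}. For spatial models, Hou, Ren and Song \cite{HRS} considered local branching with a compact mean semigroup. Hou and Yang \cite{HY} then covered non-local branching and superprocesses under a fourth moment condition.

For sums of i.i.d.\ variables, finite variance is both sufficient and necessary for the LIL; necessity is due to Strassen \cite{S66}. This paper proves the corresponding equivalence for the models of \cite{HY}. Sections \ref{s:model}--\ref{s:main} contain the models, assumptions and results. Section \ref{s:disc} compares them with earlier work and shows that two natural strengthenings are false.

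\subsection{Non-local spatial branching processes}\label{s:model}

Let $E$ be a Luzin space and $(P_t)$ the semigroup of a Borel right process on $E$. We write $\la f,\mu\ra$ or $\mu(f)$ for $\int f\ud\mu$. The letter $C$ denotes a finite constant that may change. The process $X$, with filtration $(\F_t)$ and laws and expectations $\pp_\mu$, is of one of the following two kinds.

In a \emph{branching Markov process} (BMP), particles move independently according to $(P_t)$. A particle at $x$ is replaced, at a bounded rate $\beta(x)$, by a point process $\mathcal Z=\sum_{i\le N}\delta_{x_i}$ with expectation operator $\mathcal E_x$. We require $\sup_x\mathcal E_x[N]<\infty$.

A \emph{superprocess} has a branching mechanism
\[
\psi(x,f)=a(x)f(x)+b(x)f(x)^2-\eta(x,f)+\int\big(\e^{-\nu(f)}-1+\nu(\{x\})f(x)\big)H(x,\mathrm d\nu).
\]
Here $a$ and $b\ge0$ are bounded, and $\eta$ and $(\nu(1)\wedge\nu(1)^2+\nu_x(1))H(x,\mathrm d\nu)$ are bounded kernels. The variable $\nu$ ranges over non-zero finite measures, and $\nu_x$ is its restriction to $E\setminus\{x\}$.

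In both models, for $f\ge0$,
\[
\pp_\mu[\e^{-\la f,X_t\ra}]=\e^{-\la V_tf,\mu\ra},\qquad \pp_\mu[\la f,X_t\ra]=\la T_tf,\mu\ra ,
\]
with semigroups $(V_t)$ and $(T_t)$. For a superprocess and bounded $f$, $V_tf$ is the locally bounded non-negative solution of
\begin{equation}\label{eq:V}
V_tf=P_tf-\int_0^tP_{t-s}\psi(\cdot,V_sf)\ud s;
\end{equation}
see \cite{Li}. Martingales are always taken in their right-continuous versions.

For bounded $f,g$ we use the following notation of \cite{HY}:
\[
\begin{array}{lll}
\vartheta[f,g](x)=\beta(x)\mathcal E_x[\mathcal Z(f)\mathcal Z(g)-\mathcal Z(fg)],&\cc[f,g]=fg&\text{(BMP)},\\[2pt]
\vartheta[f,g](x)=2b(x)f(x)g(x)+\int\nu(f)\nu(g)H(x,\mathrm d\nu),&\cc[f,g]=0&\text{(superprocess)},
\end{array}
\]
with $\vartheta[f]=\vartheta[f,f]$ and $\cc[f]=\cc[f,f]$. The function $\vartheta[g,\bar g]$ is always defined and bounded below, but it may take the value $+\infty$.

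\subsection{Basic assumptions}

There is one standing assumption.
\begin{description}
\item[(A)] There are $\lambda_1>0$, a measurable $\varphi:E\to(0,\infty)$ and a measure $\tp$ with $\tp(\varphi)=1$ such that $\bar T_t:=\e^{-\lambda_1t}T_t$ satisfies $\bar T_t\varphi=\varphi$, $\tp\bar T_t=\tp$ and
\[
\lim_{t\to\infty}\sup_{|f|\le\varphi}|\bar T_tf(x)-\tp(f)\varphi(x)|=0\qquad\text{for each }x\in E.
\]
\end{description}
No rate and no uniformity in $x$ are required. The function $\varphi$ may be unbounded and $\tp$ may be infinite. We write $\W$ for the limit of the non-negative martingale $W_t^\varphi=\e^{-\lambda_1t}\la\varphi,X_t\ra$.

The next condition is used only to pass from $\tp$-almost every starting point to every starting point.
\begin{description}
\item[(U)] $\varphi$ is bounded, $\tp$ is finite, and $\sup_{0\le f\le1}\|\bar T_tf-\tp(f)\varphi\|_\infty\to0$.
\end{description}
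We speak of the \emph{uniform case} if (U) holds and, for each function $g$ in the statement concerned, both $g$ and $\vartheta[g,\bar g]$ are bounded.

\subsection{Main results}\label{s:main}

An \emph{eigenpair} $(\lambda,g)$ consists of $\lambda\in\mathbb C$ and a $\tp$-integrable function $g:E\to\mathbb C$ with $T_t|g|<\infty$ and $T_tg=\e^{\lambda t}g$ on $E$ for all $t$. We take $g$ real when $\lambda$ is real. Put
\[
c=\re\lambda,\qquad W_t=W_t(\lambda,g)=\e^{-\lambda t}\la g,X_t\ra .
\]
As shown in Sections \ref{s:cov} and \ref{s:first}, there are $q_1\in[0,\infty]$ and, if $q_1<\infty$, $q_2\in\mathbb C$ such that for all $t>0$
\begin{equation}\label{eq:q}
\begin{split}
\int\pp_{\delta_x}\big[|W_t-W_0|^2\big]\tp(\mathrm dx)&=q_1\int_0^t\e^{(\lambda_1-2c)s}\ud s,\\
\int\pp_{\delta_x}\big[(W_t-W_0)^2\big]\tp(\mathrm dx)&=q_2\int_0^t\e^{(\lambda_1-2\lambda)s}\ud s.
\end{split}
\end{equation}
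If $g$ is bounded and $\tp$ is finite, then integrating the formula of Lemma \ref{l:var} gives
\begin{equation}\label{eq:qexp}
q_1=\la\vartheta[g,\bar g]+(\lambda_1-2c)\cc[|g|],\tp\ra,\qquad q_2=\la\vartheta[g]+(\lambda_1-2\lambda)\cc[g],\tp\ra .
\end{equation}
In that case $q_1<\infty$ means exactly that $\la\vartheta[g,\bar g],\tp\ra<\infty$.

Let $W_\infty=\lim W_t$ where this limit exists, and $W_\infty=0$ elsewhere. Define
\[
R_t=\begin{cases}
\e^{(c-\lambda_1/2)t}\,W_t/\sqrt{\log t},&c<\lambda_1/2,\\
W_t/\sqrt{t\log\log t},&c=\lambda_1/2,\\
\e^{(c-\lambda_1/2)t}(W_\infty-W_t)/\sqrt{\log t},&c>\lambda_1/2,
\end{cases}
\qquad
\Sigma=\begin{cases}
\dfrac{q_1}{|\lambda_1-2c|}+\dfrac{|q_2|}{|\lambda_1-2\lambda|},&c\ne\lambda_1/2,\\[8pt]
(1+1_{\{\im\lambda=0\}})\,q_1,&c=\lambda_1/2.
\end{cases}
\]

\begin{theorem}\label{t:main}
Assume (A), and let $(\lambda,g)$ be an eigenpair. The following holds for $\tp$-a.e.\ $x$.
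\begin{description}
\item[(i)] If $q_1<\infty$, then $\pp_{\delta_x}$-a.s.
\[
\limsup_{t\to\infty}\re R_t=-\liminf_{t\to\infty}\re R_t=\limsup_{t\to\infty}|R_t|=\sqrt{\Sigma\,\W}.
\]
If moreover $c>\lambda_1/2$, then $W_t$ converges a.s.\ and in $L^2(\pp_{\delta_x})$.
\item[(ii)] If $q_1=\infty$, then $\limsup_{t\to\infty}|\re R_t|=\infty$ $\pp_{\delta_x}$-a.s.\ on $\{\W>0\}$.
\end{description}
In the uniform case, (i) holds for every $x\in E$.
\end{theorem}

Part (i) is a special case of a result on finite-dimensional invariant spaces. Let $\bg=(g_1,\dots,g_d)^\top$ be a vector of real $\tp$-integrable functions with $T_t|\bg|<\infty$ and $T_t\bg=\e^{tA}\bg$, for a real matrix $A$. Put $B=A-\frac{\lambda_1}2I$ and
\[
\Gamma(t)=\e^{-\lambda_1t}\int\Cov_{\delta_x}\la\bg,X_t\ra\,\tp(\mathrm dx).
\]
If $\tr\Gamma(1)<\infty$, there is a positive semidefinite matrix $Q$ with
\begin{equation}\label{eq:Q}
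\Gamma(t)=\int_0^t\e^{sB}Q\e^{sB^\top}\ud s .
\end{equation}
Let $\Pi_-,\Pi_0,\Pi_+$ be the spectral projections of $B$ for the eigenvalues with negative, zero and positive real part. Set $Q_*(s)=\e^{sB}\Pi_*Q\Pi_*^\top\e^{sB^\top}$ for $*\in\{-,0,+\}$. Write $B=D+\Lambda$ with $D$ semisimple, $\Lambda$ nilpotent and $D\Lambda=\Lambda D$. For a positive semidefinite matrix $\Xi$, let $\K(\Xi)=\{\Xi^{1/2}u:|u|\le1\}$.

\begin{theorem}\label{t:vec}
Assume (A) and $\tr\Gamma(1)<\infty$. The following holds $\pp_{\delta_x}$-a.s.\ for $\tp$-a.e.\ $x$, and for every $x$ in the uniform case. The martingale $M_t=\e^{-tA}\Pi_+\la\bg,X_t\ra$ converges, also in $L^2$, to a limit $M_\infty$. For a real matrix $L$ with $d$ columns, let $h=L\bg$ and
\[
F_t=\e^{-\lambda_1t/2}\big(\la h,X_t\ra-L\e^{tA}M_\infty\big).
\]
Then $F_t/b(t)$ is bounded as $t\to\infty$, and its set of limit points is $\sqrt{\W}\,\K(\Xi)$. Here $b$ and $\Xi$ are as follows.
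\begin{description}
\item[(i)] If $L\Pi_0=0$, then $b(t)=\sqrt{2\log t}$ and $\Xi=\int_0^\infty L\big(Q_-(s)+Q_+(-s)\big)L^\top\ud s$.
\item[(ii)] Otherwise, let $\tau=\max\{j:L\Lambda^j\Pi_0\ne0\}$. Then $b(t)=\sqrt{2t^{2\tau+1}\log\log t}$ and
\[
\Xi=\lim_{t\to\infty}t^{-2\tau-1}\int_0^tLQ_0(s)L^\top\ud s.
\]
\end{description}
The set of limit points is the same along any fixed lattice $t_n=r+n\delta$, where $r\ge0$ and $\delta>0$.
\end{theorem}

\begin{remark}
View a complex-valued $h$ as $\R^2$-valued. Then $\limsup|F_t|/b(t)$ is the square root of $\W$ times the largest eigenvalue of $\Xi$. For a sum of non-critical eigenfunctions, the entries $\Xi_{11},\Xi_{12},\Xi_{22}$ are the numbers $a_1(h),a_2(h),a_3(h)$ of \cite[Remark 1.9(ii)]{HY}. The lower bound given there is therefore the exact value.
\end{remark}

\subsection{Discussion}\label{s:disc}

Hypothesis (H1) of \cite{HY} implies (A) and (U). The eigenfunctions there are bounded, and $\vartheta[g,\bar g]$ is bounded as soon as the branching has bounded second moments. Hence Theorems 1.5, 1.6 and 1.8 of \cite{HY} all fall within the uniform case. Hou and Yang note that truncation reduces four moments to two for BMPs, but that this approach is unavailable for superprocesses. Theorem \ref{t:main} covers both models, and it needs neither second moments of the branching nor uniform ergodicity.

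\begin{example}
Let $E=\{-1,1\}$, with no motion. At rate $1$ a particle is replaced by two particles of its own type and $\zeta$ further particles of each type. Assume $\E\zeta>0$ and $\E[\zeta\log^+\zeta]<\infty$. Then $\lambda_1=1+2\E\zeta$, and $g(x)=x$ has $\lambda=1$ and $q_1=1$. All three regimes occur as $\E\zeta$ varies. The LIL holds even if $\zeta$ has no finite moment of order greater than one.
\end{example}

\begin{example}
Take the super Ornstein--Uhlenbeck process with motion generator $f''-xf'$ and $\psi(f)=-\alpha f+f^2$, $\alpha>0$. Then (A) holds with $\varphi=1$ and $\tp$ standard normal, but (U) fails. The monic Hermite polynomial of degree $k$ is an eigenfunction with $\lambda=\alpha-k$ and $q_1=q_2=2\,k!$.
\end{example}

Jordan blocks were treated in \cite{A77,HRS} under second moment conditions on the offspring law. In their setting, Hou, Ren and Song also cover every starting point and, with fourth moments, an infinite-dimensional class of test functions. Such classes are not considered here. We know of no earlier converse like Theorem \ref{t:main}(ii) for these models. We do not look for other normalizations when $q_1=\infty$ or $\W\equiv0$.

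One might hope that (i) holds from every starting point, or that its formula remains true with $\Sigma=\infty$ when $q_1=\infty$. Both statements are false.

\begin{prop}\label{p:sharp}
There are BMPs satisfying (A) and (U) such that, for the eigenpair $(\lambda_1,\varphi)$,
\begin{description}
\item[(i)] $q_1<\infty$, but $\limsup|R_t|=\infty$ $\pp_{\delta_x}$-a.s.\ for some $x$;
\item[(ii)] $q_1=\infty$, $\W>0$ a.s., and $R_t\to-\infty$ a.s.
\end{description}
\end{prop}

\subsection{Outline of the paper and strategy for proofs}

The conditional variances of the martingale increments have the form $\la q,X_t\ra$, where $q$ is only $\tp$-integrable. Section \ref{s:lln} proves a strong law for such functions; for strong laws under stronger ergodicity, see \cite{AH,BBC}. We use Nummelin's splitting \cite{Nu}, of which \cite{Sa} gives a branching interpretation. The resulting families are ordered by birth time, as in the theory of general branching processes \cite{Ne}.

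Section \ref{s:inc} compares the increments with Gaussian variables, with summable errors. Combining truncation with the conditional Borel--Cantelli lemma goes back to \cite{HL,A77}. Three devices are taken from \cite{HY}: the L\'evy--Khintchine representation for superprocesses, the addition of independent noise, and return times with bounded gaps. Recovering a full ellipsoid from one extra coordinate is a classical device, cf.\ \cite{Fi}.

Section \ref{s:suff} proves Theorems \ref{t:vec} and \ref{t:main}(i). Section \ref{s:nec} proves the converse. Its critical case needs a separate argument, because the compensators of rare large jumps might a priori cancel the Gaussian fluctuations. The Appendix contains two auxiliary lemmas and the proof of Proposition \ref{p:sharp}.

\section{Preliminaries}

Write $Z_t(f)=\e^{-\lambda_1t}\la f,X_t\ra$, and let $t_n=r+n\delta$ denote a lattice. We work under
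\[
\pp=\int\pp_{\delta_x}\,\pi(\mathrm dx),
\]
where $\pi$ is the probability measure proportional to $(\varphi\wedge1)\tp$. An event is $\pp$-almost sure exactly when it is $\pp_{\delta_x}$-almost sure for $\tp$-a.e.\ $x$.

In the uniform case we instead take $\pp=\pp_{\delta_x}$ with $x$ arbitrary, and all test functions are bounded. The operators $f\mapsto\bar T_tf-\tp(f)\varphi$ then form a semigroup whose norm tends to zero. This norm is therefore at most $C\e^{-\alpha t}$ for some $\alpha>0$. Thus, for $f\ge0$,
\begin{equation}\label{eq:mean}
\pp[Z_t(f)]\le C\tp(f),\qquad\text{respectively}\qquad \pp[Z_t(f)]\le C\tp(f)+C\e^{-\alpha t}\|f\|_\infty .
\end{equation}

\subsection{A strong law for integrable test functions}\label{s:lln}

\begin{lemma}\label{l:lap}
Let $\rho>1$, let $\kappa$ be a measure on $E$, and let $(\mathcal G_j)$ be a filtration. Let $\mu_j$ be $\mathcal G_j$-measurable random measures with mean at most $\rho^j\kappa$. Let $Y_{j,k}\ge0$, $j,k\ge0$, be $\mathcal G_{j+1}$-measurable, with
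\[
\E[\e^{-\theta Y_{j,k}}\mid\mathcal G_j]=\exp\{-\la v_k(\theta),\mu_j\ra\},\qquad\theta\ge0 .
\]
Suppose that $v_k(\theta)(x)$ is concave in $\theta$, that $0\le v_k(\theta)\le\theta h_k$, and that $\sum_k\kappa(h_k)<\infty$. Then
\[
\limsup_{n\to\infty}\sum_{j\le n}\rho^{-j}\big(Y_{j,n-j}-\la h_{n-j},\mu_j\ra\big)\le0\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Put $d_{j,k}=\la2v_k(\rho^{-j})-v_k(2\rho^{-j}),\mu_j\ra\ge0$. The function $w_k(\theta)=v_k(\theta)/\theta$ is non-increasing in $\theta$, with values in $[0,h_k]$. Choose an integer $l$ with $\rho^l\ge2$. By telescoping,
\begin{equation}\label{eq:d}
\sum_{j,k}\E[d_{j,k}]\le2\sum_k\kappa\Big(\sum_j\big(w_k(\rho^{-j})-w_k(\rho^{l-j})\big)\Big)\le2l\sum_k\kappa(h_k)<\infty .
\end{equation}

Fix $n$ and $\eps\in(0,1)$. For $j\le n$ let $\ell_j=\exp\{\la v_{n-j}(\rho^{-j}),\mu_j\ra-\rho^{-j}Y_{j,n-j}\}$. Given $\mathcal G_j$, this variable has mean $1$ and second moment $\exp(d_{j,n-j})$. Consider the martingale $L^n_i=\prod_{j<i}\ell_j$. Let $\sigma$ be the first $i\le n$ with $|L^n_i-1|>\eps$ or $d_{i,n-i}>1$, and let $\sigma=n+1$ if there is none. Since $\e^d-1\le2d$ on $[0,1]$,
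\[
\E[(L^n_\sigma-1)^2]\le8\sum_{j\le n}\E[d_{j,n-j}],\qquad\text{so}\qquad
\mathrm P(|L^n_{n+1}-1|>\eps)\le(1+8\eps^{-2})\sum_{j\le n}\E[d_{j,n-j}].
\]
By \eqref{eq:d} and the Borel--Cantelli lemma, $L^n_{n+1}\to1$ a.s. Take logarithms and use $v_k(\theta)\le\theta h_k$.
\end{proof}

As a first consequence, for $u\ge0$ and $\tp$-integrable $f\ge0$,
\begin{equation}\label{eq:step}
\limsup_{n\to\infty}\big(Z_{t_n+u}(f)-Z_{t_n}(\bar T_uf)\big)\le0\qquad\pp\text{-a.s.}
\end{equation}
Indeed, after splitting the lattice we may assume $\delta\ge u$. Then take $\rho=\e^{\lambda_1\delta}$, $\mu_j=X_{t_j}$, $Y_{j,0}=\la f,X_{t_j+u}\ra$, and $Y_{j,k}=0$ for $k\ge1$. In the uniform case the last term of \eqref{eq:mean} adds at most $C\e^{-\alpha t_j}$ to $\E[d_{j,0}]$, so the sum in \eqref{eq:d} is still finite.

We shall use the minorization theorem \cite[Theorem 2.1]{Nu} in the following form. Let $K$ be a finite kernel with $\tp K\ll\tp$, such that $\sum_{n\ge1}K^n(x,A)>0$ for all $x$ whenever $\tp(A)>0$. Then there are $l\ge1$, a function $s\ge0$ with $\tp(s)>0$, and a non-zero measure $\chi$ such that
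\begin{equation}\label{eq:minor}
K^l(x,\cdot)\ge s(x)\chi,\qquad x\in E.
\end{equation}
Necessarily $\chi\ll\tp$. By (A), this applies whenever $K(x,\cdot)$ is equivalent to $T_\delta(x,\cdot)$ for every $x$.

\begin{prop}\label{p:lln}
If $f$ is $\tp$-integrable, then $Z_{t_n}(f)\to\tp(f)\W$ $\pp$-a.s. If $f\ge0$ and $\tp(f)=\infty$, then $Z_{t_n}(f)\to\infty$ a.s.\ on $\{\W>0\}$.
\end{prop}

\begin{proof}
It suffices to prove, for integrable $f\ge0$, that
\begin{equation}\label{eq:up}
\limsup_nZ_{t_n}(f)\le\tp(f)\W .
\end{equation}
Indeed, for any $f\ge0$, applying \eqref{eq:up} to $(k\varphi-f)^+$ gives $\liminf Z_{t_n}(f)\ge\tp(f\wedge k\varphi)\W$. Then let $k\to\infty$.

In the uniform case, \eqref{eq:step} gives
\[
Z_{t_{n+m}}(f)\le\tp(f)W^\varphi_{t_n}+C\e^{-\alpha m\delta}\|f\|_\infty Z_{t_n}(1)+o(1).
\]
Taking $f=1$ and $m$ large shows that $Z_{t_n}(1)$ is a.s.\ bounded. Letting $m\to\infty$ then gives \eqref{eq:up}. We turn to the general case.

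\emph{Step 1: splitting the mean.} Apply \eqref{eq:minor} to $\bar T_\delta$. Put $\Delta=l\delta$, $\rho=\e^{\lambda_1\Delta}$ and $R=\bar T_\Delta-s\otimes\chi$. We normalize $\chi(\varphi)=1$, so that $s\le\varphi$. Let $Gf=\sum_{k\ge0}R^kf$. Iterating $\tp=\tp R+\tp(s)\chi$ yields
\[
\chi(Gf)\le\tp(f)/\tp(s)<\infty .
\]
Also $\bar T_\Delta Gf\le Gf+\chi(Gf)\varphi$, so $\chi(\bar T_{n\Delta}Gf)<\infty$ for all $n$. By (A), this forces $Gf<\infty$ $\tp$-a.e.

\emph{Step 2: splitting the process.} Let $p(x,y)\in[0,1]$ be a jointly measurable density of $s(x)\chi(\mathrm dy)$ with respect to $\bar T_\Delta(x,\mathrm dy)$. Under $\pp_\mu$ we split $X_\Delta$ into an unmarked part $X'$ and a marked part $X''$.

For a BMP, mark each particle at $y$ with initial ancestor at $x$ independently with probability $p(x,y)$. For a superprocess, use the canonical representation \cite[Theorems 1.36 and 2.4]{Li}. It writes $X_\Delta$ as a deterministic part plus a Poisson sum of clusters, both indexed by the starting point $x$. Mark the fraction $p(x,y)$ of the mass at $y$ that comes from $x$.

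In both cases the log-Laplace functional of $(X',X'')$ is linear in $\mu$. The mean measures are $\rho\,\mu R$ and $\rho\,\mu(s)\chi$.

Now construct families $j=0,1,\dots$, starting with $\mu_0=X_0$. Family $j$ starts at step $j$ from $X^j_j=\mu_j$. Given $X^j_n$, the pair $(X^j_{n+1},\mu^j_{n+1})$ has the law of $(X',X'')$ started from $X^j_n$, with independent randomization for each $(j,n)$. Set $\mu_{n+1}=\sum_{j\le n}\mu^j_{n+1}$. By linearity, $(\sum_{j\le n}X^j_n)_n$ has the law of $(X_{n\Delta})_n$, and we identify the two. Given the history up to step $n$, the measure $\mu_{n+1}$ has the law of $X''$ started from $X_{n\Delta}$.

\emph{Step 3: a bound with the wrong constant.} With $Y_{j,k}=\rho^{-k}\la f,X^j_{j+k}\ra$ we have
\[
Z_{n\Delta}(f)=\sum_{j\le n}\rho^{-j}Y_{j,n-j}.
\]
Given $X_0=\delta_x$, the sum $\sum_nY_{0,n}$ has mean $Gf(x)$. Hence $Y_{0,n}\to0$ a.s.

For the terms $j\ge1$, apply Lemma \ref{l:lap} with $h_k=R^kf$ and $\kappa=C\chi$. Here $\mathcal G_j$ is generated by the entire histories of the families $0,\dots,j-1$. This gives
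\[
Z_{n\Delta}(f)\le\sum_{j=1}^n\rho^{-j}\la R^{n-j}f,\mu_j\ra+o(1).
\]
Apply the lemma again, now in the filtration of time. Use the variables $\rho^{-1}\la R^kf,\mu_{j+1}\ra$, the measures $X_{j\Delta}$, the functions $h_k=\chi(R^kf)s$, and $\kappa=C\tp$. We obtain
\[
Z_{n\Delta}(f)\le\sum_{j<n}Z_{j\Delta}(s)\,\chi(R^{n-1-j}f)+o(1).
\]
Since $Z_{j\Delta}(s)\le W^\varphi_{j\Delta}\to\W$, it follows that $\limsup Z_{n\Delta}(f)\le\W\tp(f)/\tp(s)$.

\emph{Step 4: the right constant.} Let $r'\ge0$ and $u=r'+m\Delta$. By \eqref{eq:step} and Step 3,
\[
\limsup_nZ_{r'+n\Delta}(f)\le\limsup_nZ_{n\Delta}(\bar T_uf)\le\W\Big(\tp(f)+\frac{\tp(|\bar T_uf-\tp(f)\varphi|)}{\tp(s)}\Big).
\]
The last numerator tends to $0$ as $m\to\infty$. For $f\le C\varphi$ this follows from (A) and dominated convergence. It extends to all integrable $f$ because $\bar T_u$ is a contraction of $L^1(\tp)$. The lattice $(t_n)$ is a finite union of lattices $(r'+n\Delta)$, so \eqref{eq:up} follows.
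\end{proof}

\subsection{Almost sure behaviour of the increments along lattice times}\label{s:inc}

Call a real random variable $\xi$ a \emph{centred sum with jump measure $J$} in either of the following cases.
\begin{itemize}
\item It is a finite sum of independent centred variables whose laws add up to $J$.
\item It is the compensated sum of the atoms of a Poisson measure on $\R$ with intensity $J$, where $\int|z|J(\mathrm dz)<\infty$.
\end{itemize}
In both cases $\Var\xi=\int z^2J(\mathrm dz)$. Below, $\gamma,\gamma_0,\gamma_1,\dots$ are independent standard normal variables, independent of everything else.

\begin{lemma}\label{l:lind}
Let $\xi$ be a centred sum, and let $v=\int_{|z|\le1}z^2J(\mathrm dz)$. For $F\in C^3(\R)$ with $F'$ and $F'''$ bounded,
\[
|\E F(\xi)-\E F(\sqrt v\,\gamma)|\le3\big(\|F'\|_\infty\vee\|F'''\|_\infty\big)\int(|z|^3\wedge|z|)J(\mathrm dz).
\]
\end{lemma}

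\begin{proof}
Assume that both norms are at most $1$. The remainder
\[
r(y,z)=F(y+z)-F(y)-F'(y)z-\tfrac12F''(y)z^21_{\{|z|\le1\}}
\]
satisfies $|r(y,z)|\le2(|z|^3\wedge|z|)$.

For a finite sum, use Lindeberg's method: replace the terms $z_i$ one at a time by centred normal variables of variance $v_i=\E[z_i^2;|z_i|\le1]$. The first and second order terms cancel. The normal variable contributes a remainder of at most $v_i^{3/2}\le\E[|z_i|^3;|z_i|\le1]$.

In the Poisson case, let $(\xi_t)$ be the L\'evy process with $\xi_1=\xi$, and put $y_t=\xi_t+\sqrt{v(1-t)}\,\gamma$. Then $\frac{\mathrm d}{\mathrm dt}\E F(y_t)=\E\int r(y_t,z)J(\mathrm dz)$. Integrate over $[0,1]$.
\end{proof}

A \emph{linear statistic} is a variable
\[
S=\sum_{j=1}^m\big(\la f_j,X_{j\delta}\ra-\la T_{j\delta}f_j,X_0\ra\big)
\]
with real $\tp$-integrable $f_j$. There is a kernel $J$ such that, under any $\pp_\mu$ with $\sum_j\la T_{j\delta}|f_j|,\mu\ra<\infty$, $S$ is a centred sum with jump measure $\int\mu(\mathrm dx)J(x,\cdot)$. For a BMP this is the branching property. For a superprocess it is the canonical representation of $(X_\delta,\dots,X_{m\delta})$, whose log-Laplace functional is linear in $\mu$. We write $S^{(t)}$ for the same statistic of the shifted process $X_{t+\cdot}$.

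\begin{prop}\label{p:inc}
Suppose that $q(x)=\int z^2J(x,\mathrm dz)$ is $\tp$-integrable, and bounded in the uniform case. Put $\sigma^2=\tp(q)$ and $\xi_n=\e^{-\lambda_1t_n/2}S^{(t_n)}$. Then the following hold $\pp$-a.s.
\begin{description}
\item[(i)] The law of $\xi_n$ given $\F_{t_n}$ converges to $\mathcal N(0,\sigma^2\W)$, together with its second moment.
\item[(ii)] There are $\F_{t_n}$-measurable $a_n$ with $a_n/\sqrt{\log n}\to2\sigma\sqrt{\W}$ and $\sum_n\pp[(|\xi_n|-a_n)^+\mid\F_{t_n}]<\infty$.
\item[(iii)] For each fixed $\eps\ne0$, $\ \limsup_n(\xi_n+\eps\gamma_n)/\sqrt{2\log n}=\sqrt{\sigma^2\W+\eps^2}$.
\end{description}
\end{prop}

\begin{proof}
Let $b_n=\e^{\lambda_1t_n/2}$. Given $\F_{t_n}$, Lemma \ref{l:lind} applies to $\xi_n$ with variance $v_n=Z_{t_n}(q_n)$ and error integral $\epsilon_n=Z_{t_n}(e_n)$, where
\[
q_n(x)=\int_{|z|\le b_n}z^2J(x,\mathrm dz),\qquad e_n(x)=\int z^2\Big(\frac{|z|}{b_n}\wedge\frac{b_n}{|z|}\Big)J(x,\mathrm dz).
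\]
Since $q_n\uparrow q$, Proposition \ref{p:lln} shows that $v_n$ and $Z_{t_n}(q)$ both tend to $\sigma^2\W$. Since $b_n$ grows geometrically, $\sum_ne_n\le Cq$. By \eqref{eq:mean}, $\sum_n\epsilon_n<\infty$ a.s. Assertion (i) follows.

For (ii), take $a_n=1+2\sqrt{v_n\log n}$. Choose $F$ with $(y-a_n)^+\le F(y)\le(y-a_n+1)^+$ and with $F',F'''$ bounded by an absolute constant. Then
\[
\pp[(\pm\xi_n-a_n)^+\mid\F_{t_n}]\le\sqrt{v_n}\,n^{-2}+C\epsilon_n .
\]

For (iii), let $\mathcal H_n=\F_{t_n}\vee\sigma(\gamma_k:k<n)$. Bound the indicator of a half-line above and below by smooth functions that pass from $0$ to $1$ on a unit interval. For $a>0$ this gives
\[
\pp\big(\xi_n+\eps\gamma_n>a\sqrt{2\log n}\mid\mathcal H_n\big)=n^{-a^2/(\sigma^2\W+\eps^2)+o(1)}+O(\epsilon_n).
\]
The event on the left lies in $\mathcal H_{n+m}$. Apply the conditional Borel--Cantelli lemma on each residue class modulo $m$, for all rational $a$.
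\end{proof}

\begin{lemma}\label{l:clus}
Let $Y_n\in\R^d$ and $y_n\in\R$. Let $\Xi$ be positive semidefinite and $\kappa>0$. Suppose that
\[
\limsup_n(v\cdot Y_n+\eps y_n)=\sqrt{v^\top\Xi v+\kappa\eps^2}\qquad\text{for all }v\in\mathbb Q^d,\ \eps\in\mathbb Q\setminus\{0\}.
\]
Then $(Y_n)$ is bounded, and its set of limit points is $\K(\Xi)$.
\end{lemma}

\begin{proof}
The sequence $(Y_n,y_n)$ is bounded. By continuity, its compact set of limit points has the same support function as the ellipsoid $\K(\Xi\oplus\kappa)$. So it lies in this ellipsoid and contains its extreme points, which form the relative boundary. The relative boundary projects onto $\K(\Xi)$.
\end{proof}

\section{Proofs of Theorems \ref{t:vec} and \ref{t:main}(i)}\label{s:suff}

\subsection{Covariances and oscillations}\label{s:cov}

Let $U_t=\e^{-\lambda_1t/2}\la\bg,X_t\ra$, so that $\e^{-tB}U_t$ is a martingale. Conditioning at time $t$ and using $\tp\bar T_t=\tp$ gives
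\[
\Gamma(t+s)=\Gamma(s)+\e^{sB}\Gamma(t)\e^{sB^\top}.
\]
This is an identity between $[0,\infty]$-valued quadratic forms. Hence $\tr\Gamma(t)$ is finite for one $t>0$ if and only if it is finite for all $t$. In that case $\Gamma$ is monotone, hence differentiable at some $s$. So $\Gamma(t)/t$ has a limit $Q$ as $t\downarrow0$. Iterating the identity and passing to Riemann sums proves \eqref{eq:Q}.

Put $\xi_n=U_{t_{n+1}}-\e^{\delta B}U_{t_n}$. For $u_0,\dots,u_m\in\R^d$, the variable $\sum_ju_j\cdot\xi_{n+j}$ equals $\e^{-\lambda_1t_n/2}S^{(t_n)}$ for a linear statistic $S$. By orthogonality of martingale increments, its integrated variance is
\begin{equation}\label{eq:sig}
\sigma^2=\sum_ju_j^\top\Gamma(\delta)u_j .
\end{equation}
In the uniform case its variance function is bounded, by Lemma \ref{l:var}. So Proposition \ref{p:inc} applies. In particular $\Cov(\xi_n\mid\F_{t_n})\to\W\Gamma(\delta)$.

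For $t\in[t_n,t_{n+1}]$ we have $\pp[\xi_n\mid\F_t]=\e^{(t_{n+1}-t)B}(U_t-\e^{(t-t_n)B}U_{t_n})$. For a coordinate $\xi_n^i$, with $a_n$ as in Proposition \ref{p:inc}(ii), Doob's inequality gives
\[
\pp\Big(\sup_{t_n\le t\le t_{n+1}}\big|\pp[\xi^i_n\mid\F_t]\big|>a_n+1\ \Big|\ \F_{t_n}\Big)\le\pp[(|\xi^i_n|-a_n)^+\mid\F_{t_n}].
\]
The right side is a.s.\ summable. Therefore, a.s.,
\begin{equation}\label{eq:osc}
\limsup_n\ \sup_{t_n\le t\le t_{n+1}}\frac{|U_t-\e^{(t-t_n)B}U_{t_n}|}{\sqrt{\log n}}\le2\e^{\delta\|B\|}\sqrt{\W\tr\Gamma(\delta)}.
\end{equation}
In particular $|\xi_n|=O(\sqrt{\log n})$.

By \eqref{eq:mean}, $\sup_n\pp[|\xi_n|^2]<\infty$. Also $M_{t_{n+1}}-M_{t_n}=\e^{-t_{n+1}B}\Pi_+\xi_n$, and these matrices decay exponentially. So $M_t-M_0$ is bounded in $L^2(\pp)$. By monotone convergence it is bounded in $L^2(\pp_{\delta_x})$ for the stated $x$, which proves the convergence of $M_t$.

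\subsection{Case I: no critical component}

Let $\widehat U_t=(I-\Pi_0)U_t-\e^{tB}M_\infty$. Summing the increments gives
\[
\widehat U_{t_n}=\e^{n\delta B}\Pi_-U_{t_0}+\sum_{j\ge-n}C_j\xi_{n+j},\qquad
C_j=\begin{cases}\e^{-(j+1)\delta B}\Pi_-,&j<0,\\-\e^{-(j+1)\delta B}\Pi_+,&j\ge0.\end{cases}
\]
The first term tends to zero, and the matrices $C_j$ decay exponentially in $|j|$. By \eqref{eq:Q},
\[
\sum_{j\in\mathbb Z}C_j\Gamma(\delta)C_j^\top=\int_0^\infty\big(Q_-(s)+Q_+(-s)\big)\ud s=:\widehat\Xi .
\]

Apply Proposition \ref{p:inc}(iii) and \eqref{eq:sig} to $\sum_{|j|\le m}v\cdot C_j\xi_{n+j}$. Since $|\xi_k|=O(\sqrt{\log k})$, the terms with $|j|>m$ add up to at most $\eps_m\sqrt{\log n}$ for large $n$, where $\eps_m\to0$ a.s. Letting $m\to\infty$, we get
\[
\limsup_n\frac{v\cdot\widehat U_{t_n}+\eps\gamma_n}{\sqrt{2\log n}}=\sqrt{\W v^\top\widehat\Xi v+\eps^2}.
\]
By Lemma \ref{l:clus}, $\widehat U_{t_n}/\sqrt{2\log t_n}$ is bounded, with limit set $\sqrt{\W}\K(\widehat\Xi)$. This set does not depend on the lattice.

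For $t\in[t_n,t_{n+1}]$,
\[
|\widehat U_t-\widehat U_{t_n}|\le C|U_t-\e^{(t-t_n)B}U_{t_n}|+\|\e^{(t-t_n)B}-I\|\,|\widehat U_{t_n}|.
\]
Use \eqref{eq:osc} and let $\delta\downarrow0$ along a sequence. Since $\Gamma(\delta)\to0$, the same boundedness and limit set hold in continuous time. If $L\Pi_0=0$, then $F_t=L\widehat U_t$, and Theorem \ref{t:vec}(i) follows.\qed

\subsection{Case II: a critical component}

The argument above gives $F_t=L\Pi_0U_t+O(\sqrt{\log t})$. The function $t\mapsto\e^{tD}\Pi_0$ is a trigonometric polynomial. So the following limit exists:
\[
\bar\Gamma=\lim_n\frac1n\sum_{k<n}\e^{-t_{k+1}D}\Pi_0\Gamma(\delta)\Pi_0^\top\e^{-t_{k+1}D^\top}.
\]
Put $b_j(t)=\sqrt{2t^{2j+1}\log\log t}$ and
\[
Y^j_n=\sum_{k<n}(t_n-t_{k+1})^j\e^{-t_{k+1}D}\Pi_0\xi_k .
\]

For $\eps\ne0$ consider $\zeta_k=v\cdot\e^{-t_{k+1}D}\Pi_0\xi_k+\eps\gamma_k$. We check the hypotheses of Lemma \ref{l:mart}. The conditional variances have Ces\`aro limit $\W v^\top\bar\Gamma v+\eps^2$. By Proposition \ref{p:inc}(i), the conditional laws of $|\xi_k|^2$ are a.s.\ uniformly integrable, which gives the second hypothesis. Proposition \ref{p:inc}(ii) gives the third. By Lemmas \ref{l:mart} and \ref{l:clus}, $Y^j_n/b_j(t_n)$ is bounded, with limit set
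\begin{equation}\label{eq:Yj}
\K\Big(\frac{\W\bar\Gamma}{(2j+1)\delta}\Big).
\end{equation}

Expanding $\e^{t\Lambda}$ gives
\[
\Pi_0U_{t_n}=\e^{n\delta B}\Pi_0U_{t_0}+\sum_j\frac{\Lambda^j}{j!}\e^{t_nD}Y^j_n .
\]
Let $L_\tau=L\Lambda^\tau\Pi_0/\tau!$, and recall that $L\Lambda^j\Pi_0=0$ for $j>\tau$. With \eqref{eq:osc} we obtain
\begin{equation}\label{eq:Ft}
F_t=L_\tau\e^{tD}Y^\tau_n+o(b_\tau(t)),\qquad t\in[t_n,t_{n+1}].
\end{equation}
Let $\bar Q$ be the mean value over $s\in\R$ of $\e^{sD}\Pi_0Q\Pi_0^\top\e^{sD^\top}$. Since $L_\tau\e^{s\Lambda}=L_\tau$, \eqref{eq:Q} yields, for every $t$,
\[
L_\tau\e^{tD}\bar\Gamma\e^{tD^\top}L_\tau^\top=\delta L_\tau\bar QL_\tau^\top=(2\tau+1)\delta\,\Xi .
\]
So every matrix $L_\tau\e^{tD}$ maps the set \eqref{eq:Yj}, with $j=\tau$, onto $\sqrt{\W}\K(\Xi)$. By \eqref{eq:Ft}, $F_t/b_\tau(t)$ is bounded and all its limit points lie in $\sqrt{\W}\K(\Xi)$.

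Conversely, $Y^\tau_{n+1}-Y^\tau_n$ is a combination of the $Y^j_n$ with $j<\tau$ and of $\xi_n$, with bounded coefficients. Hence the successive differences of $Y^\tau_n/b_\tau(t_n)$ tend to zero. Its limit set is therefore unchanged along any subsequence with bounded gaps. The powers of $\e^{\delta D}$ on the range of $\Pi_0$ lie in a compact group. So for each $\eps>0$ the set $\{n:\|(\e^{n\delta D}-I)\Pi_0\|<\eps\}$ has bounded gaps. Use \eqref{eq:Ft} along these sets and let $\eps\downarrow0$. Every point of $\sqrt{\W}\K(\Xi)$ is then a limit point of $F_{t_n}/b_\tau(t_n)$. This proves Theorem \ref{t:vec}(ii).\qed

\subsection{Proof of Theorem \ref{t:main}(i)}\label{s:first}

Identify $\R^2$ with $\mathbb C$. Take $\bg=g$ and $L=I$, and let $A$ be multiplication by $\lambda$. The covariance matrix of a centred complex variable $z$ is described by the pair $(\E|z|^2,\E z^2)$, and its largest eigenvalue is $(\E|z|^2+|\E z^2|)/2$.

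If $\tr\Gamma(1)=\infty$, put $q_1=\infty$. Otherwise let $(q_1,q_2)$ describe $Q$. Then \eqref{eq:Q} is exactly \eqref{eq:q}. The matrix $\Xi$ is described by
\[
\Big(\frac{q_1}{|\lambda_1-2c|},\ \frac{\pm q_2}{\lambda_1-2\lambda}\Big)\quad\text{if }c\ne\lambda_1/2,\qquad
\big(q_1,\ q_11_{\{\im\lambda=0\}}\big)\quad\text{if }c=\lambda_1/2.
\]
In both cases its largest eigenvalue is $\Sigma/2$. Since $R_t=\pm\sqrt2\,\e^{-\ii t\im\lambda}F_t/b(t)$, Theorem \ref{t:vec} gives $\limsup|R_t|=\sqrt{\Sigma\W}$.

If $\lambda$ is real, $\K(\Xi)$ is a symmetric real interval, and we are done. Otherwise take $\delta=2\pi/|\im\lambda|$. Choose $r$ so that $\e^{-\ii r\im\lambda}$ rotates a major axis of $\K(\Xi)$ onto the real line. Along this lattice, both $\pm\sqrt{\Sigma\W}$ are limit points of $R_t$.\qed

\section{Proof of Theorem \ref{t:main}(ii)}\label{s:nec}

Let $\xi$ be a centred sum and $\xi'$ an independent copy. Then $\xi-\xi'$ is a centred sum with a symmetric jump measure $J^*$; for a finite sum, differences are taken term by term. We have $\int z^2J^*(\mathrm dz)=2\Var\xi$, whether finite or not.

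\begin{lemma}\label{l:sym}
Let $a>0$. Then
\begin{equation}\label{eq:s1}
4\,\mathrm P(|\xi|>a)\ge1-\exp\{-J^*(|z|>2a)\}.
\end{equation}
If $\kappa\le1$ and $v=\int_{|z|\le\kappa}z^2J^*(\mathrm dz)\ge1$, then, with an absolute constant $C$,
\begin{equation}\label{eq:s2}
4\,\mathrm P(|\xi|>a)\ge\mathrm P(\gamma>1+2a/\sqrt v)-C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Given the moduli of the terms of $\xi-\xi'$, their signs are independent and fair. Hence any partial sum $\zeta$ selected according to the moduli satisfies
\[
\mathrm P(|\zeta|>2a)\le2\,\mathrm P(|\xi-\xi'|>2a)\le4\,\mathrm P(|\xi|>a).
\]
For \eqref{eq:s1}, select a largest term. For \eqref{eq:s2}, select the terms of modulus at most $\kappa$, and apply Lemma \ref{l:lind} to $\zeta/\sqrt v$.
\end{proof}

Assume $q_1=\infty$, and choose $\delta>0$ with $\e^{\ii\delta\im\lambda}=1$. For at least one $f\in\{\re g,\im g\}$,
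\[
\int\Var_{\delta_x}\la f,X_\delta\ra\,\tp(\mathrm dx)=\infty .
\]
We have $T_\delta f=\e^{c\delta}f$. For a suitable offset $r$, $\re W_{t_n}=\e^{-ct_n}\la f,X_{t_n}\ra$ for all $n$.

\subsection{Case I: $c\ne\lambda_1/2$}

Let $S=\la f,X_\delta\ra-\e^{c\delta}\la f,X_0\ra$, with symmetrized jump kernel $J^*$, and let $\xi_n=\e^{-\lambda_1t_n/2}S^{(t_n)}$. By Proposition \ref{p:lln} and monotone convergence,
\[
v_n:=Z_{t_n}\Big(\int_{|z|\le\e^{\lambda_1t_n/4}}z^2J^*(\cdot,\mathrm dz)\Big)\to\infty\qquad\text{a.s.\ on }\{\W>0\}.
\]
On this event, for large $n$ and all $a>0$, \eqref{eq:s2} gives
\begin{equation}\label{eq:big}
4\,\pp(|\xi_n|>a\mid\F_{t_n})\ge\mathrm P(\gamma>1+2a/\sqrt{v_n})-C\e^{-\lambda_1t_n/4}.
\end{equation}
This estimate holds for any offset $r$, and also when $c=\lambda_1/2$.

Take $a=K\sqrt{\log n}$. The right side of \eqref{eq:big} is then $n^{-o(1)}$. By the conditional Borel--Cantelli lemma, $\limsup|\xi_n|/\sqrt{\log n}=\infty$ on $\{\W>0\}$. If $c\ne\lambda_1/2$, then
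\[
|\xi_n|/\sqrt{\log n}\le C\big(|\re R_{t_n}|+|\re R_{t_{n+1}}|\big),
\]
and the assertion follows.\qed

\subsection{Case II: $c=\lambda_1/2$}

Put $\rho=\e^{\lambda_1\delta}$, $m_n=\rho^{-n/2}\la f,X_{t_n}\ra$ and $a_n=\sqrt{n\log\log n}$. Suppose, for a contradiction, that for some constant $K$ the event
\[
\Omega_0=\{\W>0,\ |m_n|\le Ka_n\text{ for all large }n\}
\]
has positive probability. Let $S_k=\rho^{-k/2}\la f,X_{k\delta}\ra-\la f,X_0\ra$, and let $J_k$ and $J^*_k$ be its jump kernel and symmetrized jump kernel. Then $(S_k)$ is a martingale, and
\[
m_{n+k}-m_n=\rho^{-n/2}S_k^{(t_n)}.
\]

\emph{Step 1: the far tails of $J_k^*$ are small.} The sub-Markov kernel
\[
\widehat Tp(x)=\pp_{\delta_x}\big[\la p,X_\delta\ra/(1+\la1,X_\delta\ra)\big]
\]
is equivalent to $T_\delta$ at every $x$. For $0\le p\le1$ we have $V_\delta p\ge1-\e^{-V_\delta p}\ge\widehat Tp$, because $1-\e^{-y}\ge y/(1+y)$. Iterating, and applying \eqref{eq:minor} to $\widehat T$, we find $l$, $s$ and $\chi$ with
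\begin{equation}\label{eq:nl}
V_{l\delta}\,p\ge\chi(p)\,s\qquad\text{for all }0\le p\le1 .
\end{equation}

We shall twice use dominated convergence for conditional expectations in the following form. If $0\le Y_n\le1$ and $Y_n\to0$ on $\Omega_0$, then $\pp[Y_n\mid\F_{t_n}]\to0$ a.s.\ on $\Omega_0$.

For $1\le k\le n$ let $p_{n,k}(x)=1\wedge J^*_k(x,\{|z|>n\rho^{n/2}\})$. Let $p_n$ be one of these functions with largest $\chi$-integral. On $\Omega_0$ we have $\max_{k\le n}|m_{n+k}-m_n|\le n/2$ eventually. By the first use of dominated convergence and \eqref{eq:s1}, $\la p_n,X_{t_n}\ra\to0$ on $\Omega_0$. The second use, with $Y_n=1-\exp\{-\la p_{n+l},X_{t_{n+l}}\ra\}$, and \eqref{eq:nl} give
\[
\chi(p_{n+l})\la s,X_{t_n}\ra\to0\qquad\text{on }\Omega_0 .
\]
By Proposition \ref{p:lln}, the deterministic sequence $\rho^n\chi(p_n)$ therefore tends to zero.

Markov's inequality now gives $\sum_n\sum_{k\le n}\chi(p_{n,k}>n^3\rho^{-n})<\infty$. So for $\chi$-a.e.\ $x$ we have $p_{n,k}(x)\le n^3\rho^{-n}$ for all large $n$ and all $k\le n$. For such $x$ and large $k$,
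\begin{equation}\label{eq:tail}
\int_{|z|>\rho^{2k}}|z|J^*_k(x,\mathrm dz)\le\sum_{n\ge3k}(n+1)\rho^{(n+1)/2}n^3\rho^{-n}=o(\rho^{-k}).
\end{equation}

\emph{Step 2: a truncated second moment grows faster than $k$.} First we show that $\pp_{\delta_x}(\W>0)>0$ for all $x$. By dominated convergence, $-\log\pp_\mu[\e^{-\theta\W}]$ is the integral against $\mu$ of its values at the point masses, whenever $\mu(\varphi)<\infty$. Letting $\theta\downarrow0$ gives $\pp_\mu[\W]=\mu(w)$, where $w(x)=\pp_{\delta_x}[\W]\le\varphi(x)$. By the Markov property and (A), $w=\bar T_tw\to\tp(w)\varphi$. Finally $\tp(w)>0$, because $\pp(\Omega_0)>0$.

Let $T=\rho^k$. Define $\Phi_k(z)=z^2$ for $|z|\le T$ and $\Phi_k(z)=2T|z|-T^2$ otherwise. By convexity,
\[
\Phi_k(y+z)-\Phi_k(y)-\Phi_k'(y)z\ge\big(z^2\wedge T^2/4\big)1_{\{|y|\le T/2\}}.
\]
Hence
\[
\pp_{\delta_x}[\Phi_k(S_k)]\ge\pp_{\delta_x}\Big[\sum_{j<k}1_{\{|S_j|\le T/2\}}\,\pp_{\delta_x}\big[(S_{j+1}-S_j)^2\wedge T^2/4\mid\F_{j\delta}\big]\Big].
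\]
By \eqref{eq:mean}, $\pp[|S_j|]\le C\rho^{j/2}$. So $S_j=o(\rho^j)$ a.s., and all the indicators equal $1$ when $k$ is large. By \eqref{eq:big} with offset $0$, for every $a>0$,
\[
\liminf_j\pp(|S_{j+1}-S_j|>a\mid\F_{j\delta})\ge\mathrm P(\gamma>1)/4\qquad\text{on }\{\W>0\}.
\]
Thus the sum inside the expectation, divided by $k$, tends to infinity on $\{\W>0\}$. By Fatou's lemma,
\begin{equation}\label{eq:hub}
k^{-1}\pp_{\delta_x}[\Phi_k(S_k)]\to\infty\qquad\text{for }\tp\text{-a.e.\ }x.
\end{equation}

Next we claim that $\pp_{\delta_x}[\Phi_k(S_k)]\le8\int\Phi_k(z)J_k^*(x,\mathrm dz)$. For a BMP this follows from Jensen's inequality. For a superprocess, write $S_k=S'+S''$, where $S'$ and $S''$ are the compensated sums of the atoms with $|z|\le T$ and $|z|>T$. Then
\[
\Phi_k(S_k)\le2S'^2+4T|S''|,\qquad \E[S'^2]=\int_{|z|\le T}z^2J_k(x,\mathrm dz),\qquad \E|S''|\le2\int_{|z|>T}|z|J_k(x,\mathrm dz).
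\]
The claim follows, since $J_k\le J^*_k$. Combining it with \eqref{eq:tail} and \eqref{eq:hub}, we see that
\[
u_k(x):=\int_{|z|\le\rho^{2k}}z^2J^*_k(x,\mathrm dz)\ge\tfrac18\pp_{\delta_x}[\Phi_k(S_k)]-2\rho^k\int_{|z|>\rho^{2k}}|z|J^*_k(x,\mathrm dz)
\]
satisfies $u_k(x)/k\to\infty$ for $\chi$-a.e.\ $x$. As $\chi\ll\tp$, this holds on a set of positive $\tp$-measure.

\emph{Step 3: the contradiction.} Let $v_k=\rho^{-5k}\la u_k,X_{t_{5k}}\ra$. Apply Proposition \ref{p:lln} to $\inf_{k\ge k_0}u_k/k$ and let $k_0\to\infty$. This shows that $v_k/k\to\infty$ on $\{\W>0\}$.

Now apply \eqref{eq:s2} to $m_{6k}-m_{5k}$, given $\F_{t_{5k}}$, with $\kappa=\rho^{-k/2}$ and $v=v_k$. Since $a_{6k}/\sqrt{v_k}=o(\sqrt{\log\log k})$, we get
\[
\pp\big(|m_{6k}-m_{5k}|>2Ka_{6k}\mid\F_{t_{5k}}\big)\ge(\log k)^{-o(1)}\qquad\text{on }\{\W>0\}.
\]
Along $k=2^i$ the intervals $[5k,6k]$ are disjoint, and these lower bounds have infinite sum. By the conditional Borel--Cantelli lemma, $|m_{6k}-m_{5k}|>2Ka_{6k}$ infinitely often, a.s.\ on $\{\W>0\}$. This is impossible on $\Omega_0$.\qed

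\appendix
\section{Appendix}

\subsection{The variance formula without moment assumptions}

\begin{lemma}\label{l:var}
For bounded real $f$, the following holds in $[0,\infty]$:
\[
\Var_{\delta_x}\la f,X_t\ra=T_t\cc[f](x)-\cc[T_tf](x)+\int_0^tT_{t-s}\vartheta[T_sf](x)\ud s .
\]
\end{lemma}

\begin{proof}[Proof for BMPs]
Let $P^\beta_t$ be the semigroup of the motion killed at rate $\beta$, and let $m[f](x)=\beta(x)\mathcal E_x[\mathcal Z(f)]$. Condition $\la f,X_t\ra$ on the paths and offspring of the first $n$ generations, and let $w^n_t(x)$ be the second moment of this conditional expectation. Then $w^0_t=(T_tf)^2$, and splitting at the first branching gives
\[
w^{n+1}_t=P^\beta_t(f^2)+\int_0^tP^\beta_{t-s}\big(m[w^n_s]+\vartheta[T_sf]\big)\ud s .
\]
Iteration produces the series that solves $T_t=P^\beta_t+\int_0^tP^\beta_{t-s}mT_s\ud s$. The term containing $w^0$ is $O((Ct)^n/n!)$, and $\vartheta[T_sf]$ is bounded below for $s\le t$. Hence
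\[
w^n_t\to T_t(f^2)+\int_0^tT_{t-s}\vartheta[T_sf]\ud s .
\]
By martingale convergence, this limit is the second moment of $\la f,X_t\ra$.
\end{proof}

\begin{proof}[Proof for superprocesses]
The formula is \cite[Proposition 2.38]{Li} when $\sup_x\int\nu(1)^2H(x,\mathrm d\nu)<\infty$. In general, replace $H$ by $1_{\{\nu(1)\le K\}}H$ and $\eta$ by $\eta+\int_{\nu(1)>K}\nu_xH(x,\mathrm d\nu)$. This leaves $T_t$ unchanged. As $K\to\infty$, the new mechanisms converge boundedly and pointwise to $\psi$. On bounded sets of functions they satisfy $|\psi^K(x,u)-\psi^K(x,u')|\le\kappa(x,|u-u'|)$, for a bounded kernel $\kappa$ independent of $K$. Apply Gronwall's lemma to $\limsup_K|V^K_tu-V_tu|$. It shows that the Laplace functionals converge, so $\la f,X^K_t\ra\to\la f,X_t\ra$ in law. Fatou's lemma gives the inequality ``$\le$''.

For the reverse inequality, the canonical representation extends $V_t(z_1f^++z_2f^-)$ analytically to $\re z_i>0$, and continuously to the boundary. So \eqref{eq:V} holds for $V_t(-\ii\theta f)=r_t+\ii w_t$, where $r_t\ge0$. Its real part reads
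\[
r_t=\int_0^tP_{t-s}\big(k_s-\psi(\cdot,r_s)\big)\ud s,\qquad k_s=bw_s^2+\int\e^{-\nu(r_s)}\big(1-\cos\nu(w_s)\big)H(\cdot,\mathrm d\nu).
\]
Here $k$ is non-negative and locally bounded. The unique locally bounded non-negative solution of this equation is the log-Laplace functional of a weighted occupation time \cite[Chapter 5]{Li}. Hence
\[
\pp_{\delta_x}\Big[1-\exp\Big\{-\int_0^t\la k_s,X_{t-s}\ra\ud s\Big\}\Big]=1-\e^{-r_t(x)}=1-\big|\pp_{\delta_x}[\e^{\ii\theta\la f,X_t\ra}]\big|\le\frac{\theta^2}2\Var_{\delta_x}\la f,X_t\ra .
\]
As $\theta\to0$, $V_s(-\ii\theta f)/\theta\to-\ii T_sf$ boundedly and pointwise. So $\liminf k_s/\theta^2\ge\vartheta[T_sf]/2$. Divide by $\theta^2$ and apply Fatou's lemma.
\end{proof}

\subsection{A weighted law of the iterated logarithm for martingales}

\begin{lemma}\label{l:mart}
Let $\zeta_k$ be square integrable and $\mathcal H_{k+1}$-measurable, with $\E[\zeta_k\mid\mathcal H_k]=0$. Suppose that, a.s.,
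\[
\frac1n\sum_{k<n}\E[\zeta_k^2\mid\mathcal H_k]\to w,\qquad\E[\zeta_k^2;|\zeta_k|>k^{1/8}\mid\mathcal H_k]\to0,\qquad\sum_k\E[(|\zeta_k|-k^{1/8})^+\mid\mathcal H_k]<\infty,
\]
where $w\in(0,\infty)$ may be random. Then for each integer $j\ge0$,
\[
\limsup_n\frac1{\sqrt{2n\log\log n}}\sum_{k<n}\Big(1-\frac{k+1}n\Big)^j\zeta_k=\sqrt{\frac w{2j+1}}\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Clip $\zeta_k$ at $\pm k^{1/8}$ and subtract the conditional mean, obtaining $\zeta'_k$. The third hypothesis gives $\sum|\zeta_k-\zeta'_k|<\infty$. The second shows that the conditional variances of $\zeta'_k$ have Ces\`aro limit $w$.

Apply Skorokhod's embedding successively to the conditional laws of the $\zeta'_k$. On an extension of the space, this gives a Brownian motion $\mathsf B$ and times $\tau_k\ge0$ with $\sum_{k<n}\zeta'_k=\mathsf B(\sum_{k<n}\tau_k)$. Given the past, $\tau_k$ has mean $\E[\zeta_k'^2\mid\mathcal H_k]$ and second moment at most $4\E[\zeta_k'^4\mid\mathcal H_k]\le64\sqrt k$. By the martingale strong law, $n^{-1}\sum_{k<n}\tau_k\to w$.

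Now use Strassen's functional LIL for $\mathsf B$ \cite{S64}. It shows that the functions $u\mapsto(2n\log\log n)^{-1/2}\sum_{k<nu}\zeta_k$ on $[0,1]$ are relatively compact in the uniform norm. Their limit set is
\[
\Big\{\sqrt w\,\phi:\ \phi(0)=0,\ \int_0^1\phi'(u)^2\ud u\le1\Big\}.
\]
After summation by parts, the required limit superior is the maximum of $\sqrt w\int_0^1(1-u)^j\phi'(u)\ud u$ over these $\phi$. This maximum is $\sqrt{w/(2j+1)}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:sharp}}

(i) Let $E=\{0,1\}$, with no motion. Type $1$ splits into two particles of type $1$ at rate $1$. At rate $0.9$, type $0$ is replaced by two particles of type $0$ and $\zeta$ particles of type $1$, where $\mathrm P(\zeta>y)\sim y^{-3/2}$. Then (A) and (U) hold with $\lambda_1=1$, $\tp=\delta_1$, $\varphi(1)=1$ and $\varphi(0)=9\E\zeta$. Also $q_1=1$.

Start from type $0$. The particles of type $0$ form a Yule process, which branches at least $\e^{0.89n}$ times during $[n,n+1]$ for all large $n$. Each branching independently has $\zeta>\e^{0.55n}$ with probability asymptotic to $\e^{-0.825n}$. By the Borel--Cantelli lemma, for all large $n$ the martingale $W^\varphi$ has a jump of size at least $\e^{-0.45n-1}$ in $[n,n+1]$. Hence $\limsup|R_t|=\infty$.

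(ii) Take one type, rate $1$, and $N\ge2$ with $\mathrm P(N>y)\sim y^{-1}(\log y)^{-3}$. Then $q_1=\infty$. Since $\E[N\log N]<\infty$, the Kesten--Stigum theorem gives $\W>0$ a.s. Polynomial rates under logarithmic moment conditions go back to \cite{A76}; we compute the leading term.

Let $y_s=\e^{\lambda_1s}/s$ for $s\ge1$. Branchings at time $s$ with $N>y_s$ occur at rate $W^\varphi_s\e^{\lambda_1s}\mathrm P(N>y_s)=O(s^{-2})$, so there are finitely many. The compensator of their contribution to $W^\varphi$ has density
\[
W^\varphi_s\,\E[N-1;N>y_s]\sim\W/(2\lambda_1^2s^2).
\]
The compensated contribution of the other branchings is a martingale $M$ with
\[
\mathrm d\la M\ra_s\le W^\varphi_s\e^{-\lambda_1s}\E[N^2;N\le y_s]\ud s=O(s^{-4})\ud s .
\]
So $\int_1^\infty s\ud M_s$ converges, and $M_\infty-M_t=o(1/t)$. Therefore $t(\W-W^\varphi_t)\to-\W/(2\lambda_1^2)$, and $R_t\to-\infty$.\qed

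\end{document}
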